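\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\parindent 0pc
\parskip 6pt

\title{\textbf{A direct proof of the Moser-Trudinger inequality on conformal discs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Mancini and Sandeep showed that the conformal metrics on the disc which support the sharp Moser-Trudinger inequality are exactly those dominated by a multiple of the Poincar\'e metric. We give a short proof based on the Cauchy-Schwarz inequality for the Green function. It needs no rearrangement and no covering, and it does not assume Moser's inequality, which comes out as a special case.
\end{abstract}

\section{Introduction}

Moser's theorem \cite{M} states that every bounded domain $\Omega\subset\R^2$ satisfies
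\begin{equation}\label{MT}
\sup_{u\in C_0^\infty(\Omega),\ \int_\Omega|\nabla u|^2\le 1}\ \int_\Omega\big(e^{4\pi u^2}-1\big)\,dx<+\infty ,
\end{equation}
and that no larger exponent can replace $4\pi$.

Mancini and Sandeep \cite{MS} determined when the same bound holds on the unit disc $D$ with a conformal metric $g=\rho g_e$, possibly of infinite area. Here $g_e$ is the Euclidean metric, $\rho$ is positive and continuous, and $dV_g=\rho\,dx$. The Dirichlet integral does not depend on $\rho$, so the quantity to be estimated is
$$
M(g):=\sup_{u\in C_0^\infty(D),\ \int_D|\nabla u|^2\le 1}\ \int_D\big(e^{4\pi u^2}-1\big)\,dV_g .
$$
Let $g_h:=\rho_h g_e$, with $\rho_h:=4(1-|x|^2)^{-2}$, be the hyperbolic metric. Our purpose is to give a simpler proof of their theorem, which we state with explicit (not optimized) constants.

\begin{teor}[Mancini and Sandeep]\label{conf}
$M(g)$ is finite if and only if $g\le c\,g_h$ for some $c>0$. More precisely,
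$$
\pi\,\sup_D\frac{\rho}{\rho_h}\ \le\ M(g)\ \le\ 1700\,\sup_D\frac{\rho}{\rho_h}.
$$
\end{teor}

The hard part is $M(g_h)<+\infty$. In \cite{MS} it is reduced to (\ref{MT}) by hyperbolic symmetrization, followed by truncation and rescaling of the radial profile. Adimurthi and Tintarev \cite{AT} instead sum a local form of (\ref{MT}) over a covering by M\"obius images of a fixed set. Further proofs and extensions use radial estimates (see the account of Tintarev's proof in \cite[Section 2]{BM}), comparison of Euclidean and hyperbolic rearrangements \cite{N}, or the level set method of Lam and Lu \cite{LL,LiLu}; see also \cite{MST} for higher dimensions. All the proofs we know of rest on a critical inequality of Moser or Adams type on sets of finite measure. That inequality has a proof of its own, usually by rearrangement and a delicate one-dimensional lemma \cite{M,A,Ma}. The recent dual proof of (\ref{MT}) by Li and Sun \cite{LS} also begins with symmetrization.

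The proof below dispenses with both the reduction and the theorem to which one reduces. We test $u$ against the measure $e^{4\pi u^2}dV_h$, restricted to the set where $|u|$ is large. If $m$ is the mass of this measure, Cauchy-Schwarz and an inequality between three real numbers give $m^2\le 960\,m$.

Several ingredients are borrowed. Potentials were brought into sharp exponential inequalities by Adams \cite{A}, and duality with the logarithmic energy is standard for Onofri's inequality \cite{B,CL}. Halving a symmetric double integral by ordering the two variables is a familiar device, used for instance in the Vinogradov-Senichkin test. Splitting at a fixed level of $|u|$ is as in \cite{LL}. The use of Moser's functions for necessity, and of Hardy's inequality for small values of $u$, is as in \cite{MS}. What we believe to be new is the quadratic inequality for $m$. A different short argument, based on the isoperimetric inequality, was recently found by Frank and Ivanisvili \cite{FI} for the related Chang-Marshall inequality on analytic functions.

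For completeness we also recall how the second result of \cite{MS} follows. Denote by $\lambda_1(\Omega)$ the infimum of $\int|\nabla u|^2/\int u^2$ over nonzero $u\in C_0^\infty(\Omega)$, and by $\omega(\Omega)$ the supremum of the radii of the discs contained in $\Omega$.

\begin{teor}[Mancini and Sandeep]\label{width}
For a simply connected domain $\Omega\subset\R^2$, the conditions (\ref{MT}), $\lambda_1(\Omega)>0$ and $\omega(\Omega)<+\infty$ are equivalent.
\end{teor}

\begin{rmk}
Since $g_e\le g_h$, Theorem \ref{conf} and a dilation give (\ref{MT}) for every bounded $\Omega$. So the next section also contains a complete proof of (\ref{MT}).
\end{rmk}

\section{Proof of the main results}

We start with the numerical inequality.

\begin{lem}\label{num}
If $0\le b\le a$ and $t>ab$, then
$$
(t-ab)\,e^{b^2-t}\ \le\ e^{-t/4}+e^{-|t-a^2|/4}.
$$
\end{lem}

\begin{proof}
Put $s:=t-b^2\ge t-ab>0$. The left side is at most $se^{-s}\le e^{-s/2}$, so it suffices to show that $t\le 2s$ or $|t-a^2|\le 2s$. If $t>2s$, then $b^2>t/2$, and $b\le a<t/b$ gives
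$$
-s\ \le\ a^2-t\ \le\ \frac{t^2}{b^2}-t\ =\ \frac{t}{b^2}\,s\ \le\ 2s .
$$
\end{proof}

\textbf{Proof of Theorem \ref{conf}.}
\emph{Necessity.} Fix $x\in D$ and let $R:=\rho_h(x)^{-1/2}=\frac{1-|x|^2}{2}<1-|x|$. For $0<\epsilon<R$ put $L:=\log\frac R\epsilon$ and consider Moser's function
$$
u(y):=\frac1{\sqrt{2\pi L}}\,\min\Big\{L,\ \log^+\frac{R}{|y-x|}\Big\}.
$$
It has compact support in $D$ and $\int_D|\nabla u|^2=1$. Its mollifications are admissible for $M(g)$ and converge uniformly. As $e^{4\pi u^2}=R^2/\epsilon^2$ for $|y-x|<\epsilon$, we obtain
$$
M(g)\ \ge\ \Big(\frac{R^2}{\epsilon^2}-1\Big)\int_{|y-x|<\epsilon}\rho\,dy\ \longrightarrow\ \pi R^2\rho(x)=\pi\,\frac{\rho(x)}{\rho_h(x)}\qquad(\epsilon\to0).
$$
With an exponent larger than $4\pi$ the same computation gives $+\infty$, whatever $g$ is.

\emph{Sufficiency.} It is enough to prove $M(g_h)\le1700$. Let $u\in C_0^\infty(D)$ with $\int_D|\nabla u|^2\le1$, and set
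$$
v:=\sqrt{4\pi}\,|u|,\qquad d\nu:=\chi_{\{v\ge2\}}\,e^{v^2}\,dV_h,\qquad m:=\nu(D).
$$
The density of $\nu$ is bounded and compactly supported, so $m<+\infty$. We claim that $m\le960$.

In complex notation, the Green function of $D$ is
$$
G(x,y)=\frac1{2\pi}\log\frac1{|\varphi_x(y)|},\qquad \varphi_x(y):=\frac{y-x}{1-\bar xy}.
$$
It is positive, symmetric and integrable on $D\times D$. For $f\in C_0^\infty(D)$, the function $w:=\int_DG(\cdot,y)f(y)\,dy$ solves $-\Delta w=f$ with $w=0$ on $\partial D$. Hence, by Cauchy-Schwarz,
\begin{equation}\label{CS}
\Big(\int_D uf\Big)^2=\Big(\int_D\nabla u\cdot\nabla w\Big)^2\le\int_D|\nabla w|^2=\iint G(x,y)f(x)f(y)\,dx\,dy .
\end{equation}
By mollification and dominated convergence, the inequality between the outer terms holds for all bounded measurable $f$ with compact support. Choosing $f\,dx=\operatorname{sgn}(u)\,d\nu$, we find
$$
\iint v(x)v(y)\,d\nu(y)\,d\nu(x)\ \le\ \iint4\pi G(x,y)\,d\nu(y)\,d\nu(x).
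$$
Put $k:=1+4\pi G$. Adding $m^2$ to both sides, and then using the symmetry in $x$ and $y$, we get
\begin{equation}\label{key}
m^2\ \le\ \iint\big(k(x,y)-v(x)v(y)\big)\,d\nu(y)\,d\nu(x)\ \le\ 2\int_D I(x)\,d\nu(x),
\end{equation}
where
$$
I(x):=\int_{\{y:\ 2\le v(y)\le v(x)\}}\big(k(x,y)-v(x)v(y)\big)^+\,e^{v(y)^2}\,dV_h(y).
$$

Fix $x$ and write $a:=v(x)$, $t:=k(x,y)$. The integrand of $I(x)$ vanishes unless $t>a\,v(y)\ge4$. In that case Lemma \ref{num}, with $b=v(y)$, bounds it by
$$
e^t\big(e^{-t/4}+e^{-|t-a^2|/4}\big),
$$
which depends on $y$ only through $t$. Now $\varphi_x$ preserves $dV_h$, and $r:=|\varphi_x(y)|$ satisfies $r^2=e^{1-t}$. So, on functions of $t$, the measure $dV_h(y)$ becomes
$$
\frac{8\pi r\,|dr|}{(1-r^2)^2}=\frac{4\pi e^{1-t}}{(1-e^{1-t})^2}\,dt\ \le\ 40\,e^{-t}\,dt\qquad\text{for } t\ge4 .
$$
Therefore
$$
I(x)\ \le\ 40\int_0^\infty\big(e^{-t/4}+e^{-|t-a^2|/4}\big)\,dt\ \le\ 40\,(4+8)=480 .
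$$
By (\ref{key}), $m^2\le960\,m$, which proves the claim.

Where $v<2$, convexity gives $e^{v^2}-1\le\frac{e^4-1}{4}\,v^2=\pi(e^4-1)u^2$. Hardy's inequality (see the Appendix) gives $\int_Du^2\,dV_h\le4$. Altogether,
$$
\int_D\big(e^{4\pi u^2}-1\big)\,dV_h\ \le\ 960+4\pi(e^4-1)\ <\ 1700 .
$$
This completes the proof. \qed

\textbf{Proof of Theorem \ref{width}.} We follow \cite{MS}. Since $e^t-1\ge t$, (\ref{MT}) implies $\lambda_1(\Omega)>0$. If $\Omega$ contains a disc of radius $r$, then $\lambda_1(\Omega)\le\lambda_1(D)/r^2$; so $\lambda_1(\Omega)>0$ implies $\omega(\Omega)<+\infty$.

Suppose finally that $\omega(\Omega)<+\infty$. Then $\Omega\neq\R^2$, and there is a Riemann map $\psi:D\to\Omega$. Koebe's one-quarter theorem says that the image of an injective holomorphic function $F$ on $D$ contains the disc of centre $F(0)$ and radius $|F'(0)|/4$. Applied to $F=\psi\circ\varphi_x^{-1}$, it gives $(1-|x|^2)|\psi'(x)|\le4\,\omega(\Omega)$. Thus $g:=|\psi'|^2g_e\le4\,\omega(\Omega)^2g_h$. By change of variables the supremum in (\ref{MT}) equals $M(g)$, which is finite by Theorem \ref{conf}. \qed

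\section{Appendix}

We include the usual proof of Hardy's inequality. The vector field $X:=x/(1-|x|^2)$ satisfies
$$
\operatorname{div}X-|X|^2=\frac{2-|x|^2}{(1-|x|^2)^2}\ \ge\ \frac{\rho_h}{4}.
$$
Hence, for $u\in C_0^\infty(D)$, an integration by parts yields
\begin{align*}
0\le\int_D|\nabla u+uX|^2dx&=\int_D|\nabla u|^2dx-\int_D\big(\operatorname{div}X-|X|^2\big)u^2\,dx\\
&\le\int_D|\nabla u|^2dx-\frac14\int_Du^2\,dV_h .
\end{align*}

\end{document}
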